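\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf F-Theory over $\PP^2$ with Twelve U(1)-Factors:\\
Elliptic Fibrations from Lines on the Segre Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct six-dimensional F-theory vacua with gauge group U$(1)^{12}$ and no tensor multiplets. A general line on the Segre cubic determines a smooth projective Calabi-Yau threefold with a flat elliptic fibration over $\PP^2$, given by one explicit cubic equation. We prove that its Hodge numbers are $(h^{1,1},h^{2,1})=(14,2)$ and that its Mordell-Weil group is $\ZZ^{12}$, with explicit generators. We determine all reducible fibers, the height pairing and the charges of the $282$ charged hypermultiplets, and verify that all anomalies cancel. The highest rank in the literature was ten, both for the base $\PP^2$ and for a purely Abelian gauge group over any base.
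\end{abstract}

\tableofcontents

\section{Introduction and Summary of Results}

The U(1)-factors of an F-theory compactification are counted by the rank of the Mordell-Weil group of its elliptic fibration \cite{MV}. This rank is a global quantity, and fibrations of high rank are hard to find. The basic test case is a Calabi-Yau threefold over $\PP^2$ with no reducible fibers in codimension one. It gives a supergravity theory with $T=0$ tensor multiplets and gauge group U$(1)^r$. Park and Taylor showed that anomaly cancellation allows at most $17$ factors in such a theory. They noted that $r=7$ occurs in F-theory and asked for explicit models with larger $r$ \cite{PT}.

Models with a completely known spectrum were first built one rank at a time. Rank one was treated by Morrison and Park \cite{MP}. Cveti\v{c}, Klevers and Piragua constructed rank two fibrations with fiber in $dP_2$, found their charges and multiplicities over $\PP^2$, and matched these with the anomaly equations \cite{CKP}; see also \cite{BMPW}. Rank three followed in \cite{CKPS}, and a more general rank two model in \cite{CKPT}.

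Higher ranks have come from special constructions. Elkies obtained Weierstrass models of rank ten over $\PP^2$ from the invariants of the complex reflection group $G_{33}$ \cite{Elkies}. Grassi and Weigand found smooth Calabi-Yau threefolds with gauge group U$(1)^{10}$ over a rational elliptic surface, so with $T=9$. They left open whether the models of Elkies have Calabi-Yau resolutions \cite{GW}. Burek recently reached rank twelve \cite{Burek}. His base is a blow-up of $\mathbb F_3$ at six points and carries two curves of split type IV fibers, so the theory has $T=7$ and contains SU$(3)\times$SU$(3)$. General upper bounds, which give $r\le 28$ over $\PP^2$, are discussed in \cite{LW,GMPSW}. We know of no example in the literature of rank above ten that has base $\PP^2$, or that has a purely Abelian gauge group.

\subsection{Summary of Results}

We construct models of rank twelve with both properties, and carry out for them the full analysis that \cite{CKP} performed at rank two.

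Let $[s_0:s_1:w]$ be coordinates on $\PP^2$. Take six linear forms $\mu_j(s_0,s_1)$ with
\begin{equation}\label{eq:segre}
 \sum_{j=1}^6\mu_j=\sum_{j=1}^6\mu_j^3=0\,.
\end{equation}
They parametrize a line on the Segre cubic. Because of \eqref{eq:segre} there are binary forms $e,q_4,q_5,q_6$ of degrees $2,4,5,6$ such that
\begin{equation}\label{eq:sextic}
 \prod_{j=1}^6(v-\mu_j)=(v^2-e)^3-(q_4v^2+q_5v+q_6)\,.
\end{equation}
Let $X$ be the family of plane cubics in $[u:v:z]$ given by
\begin{equation}\label{eq:F}
 F:=u^3-3tu\,(v^2-ez^2)+q_4v^2z+q_5vz^2+(t^3+q_6)z^3=0\,,\qquad t=3w^2 .
\end{equation}

\medskip
\noindent\textbf{Theorem.} \emph{For a general line on the Segre cubic, $X$ has a projective small resolution $\hat X$ with the following properties.}
\begin{itemize}
\item[i)] \emph{$\hat X$ is smooth, $K_{\hat X}$ is trivial and $h^{1,0}=h^{2,0}=0$.}
\item[ii)] \emph{$\pi:\hat X\to\PP^2$ is a flat elliptic fibration with a holomorphic zero section and only finitely many reducible fibers.}
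\item[iii)] \emph{The Mordell-Weil group is $\ZZ^{12}$. It is generated by the sections \eqref{eq:sections} and has the height pairing \eqref{eq:height}.}
\item[iv)] \emph{$h^{1,1}(\hat X)=14$ and $h^{2,1}(\hat X)=2$.}
\end{itemize}
Here ``general'' refers to a dense Zariski open subset of the parameter space $\cL$ defined in section \ref{sec:lines}. By the standard dictionary, F-theory on $\hat X$ has $T=0$, gauge group U$(1)^{12}$, three neutral hypermultiplets, and the $282$ charged hypermultiplets of table \ref{tab:matter}.

The construction rests on three observations.
\begin{itemize}
\item \textbf{Two factorizations.} In the patch $z=1$, the polynomial $F$ is a product of three factors minus a product of six factors. This exhibits $18$ sections.
\item \textbf{Splitting at infinity.} The cubic relation in \eqref{eq:segre} removes the monomial $v^3$, and $t$ is a square. Hence $F$ factors completely at $z=0$, which gives three more sections and two more independent generators.
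\item \textbf{Resolution by sections.} All singular points of $X$ lie on these $21$ sections, and blowing up the sections resolves them.
\end{itemize}

We found \eqref{eq:F} by searching for additional sections in Elkies' family, and its Weierstrass form has the same shape as his; see appendix \ref{app:W}. Two devices go back to Mestre's work over $\mathbb Q(t)$ \cite{Mestre}: writing a polynomial with prescribed roots as a power minus a small remainder, and gaining a point by making a leading coefficient a square. The proofs below do not depend on these works. Our rank equals that of \cite{Burek} and does not exceed it. The advance is in the rank over $\PP^2$ and in the rank of purely Abelian models.

Section \ref{sec:basics} fixes the F-theory dictionary. The threefold is constructed in section \ref{sec:construction}, and its singularities and reducible fibers are found in section \ref{sec:codim2}. In section \ref{sec:MW} we compute the Hodge numbers and the Mordell-Weil group. Section \ref{sec:anomalies} checks the anomaly equations and section \ref{sec:outlook} lists open questions.

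\section{Basics of Abelian Models over $\PP^2$}
\label{sec:basics}

Let $\pi:\hat X\to\PP^2$ be a flat elliptic Calabi-Yau threefold with zero section $P_0$ and finitely many reducible fibers. Write $h$ for the pullback of a line. The Shioda-Tate-Wazir formula \cite{Wazir} gives the Mordell-Weil rank as
\begin{equation}\label{eq:STW}
 r=h^{1,1}(\hat X)-2\,.
\end{equation}
There are no Cartan divisors, so the Shioda image of a section $S$ is $S-P_0$ up to a multiple of $h$. The U(1)-generators are therefore the divisor classes $\Gamma$ of degree zero on the fiber, taken modulo $h$. Their height, and the charge of a fibral curve $C$, are
\begin{equation}
 b(\Gamma)=-\Gamma^2\cdot h\,,\qquad Q_C(\Gamma)=\Gamma\cdot C\,.
\end{equation}

The surface over a general line has irreducible fibers, and its canonical class is a fiber. Each of its sections thus has self-intersection $-3$. For $S\neq P_0$ we obtain
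\begin{equation}\label{eq:positive}
 b(S-P_0)=6+2\,S\cdot P_0\cdot h\ \ge\ 6\,.
\end{equation}
In particular the Mordell-Weil group has no torsion.

The effective theory has $T=0$, $r$ vector multiplets and $h^{2,1}+1$ neutral hypermultiplets. Charged hypermultiplets come from the isolated fibral curves, counted by their genus zero Gopakumar-Vafa invariants \cite{MV,MP,GW}. The overall sign of each charge is a convention. The anomaly equations \cite{PT} read
\begin{equation}\label{eq:anomalies}
 H-V=273\,,\qquad \sum Q(\Gamma)^2=18\,b(\Gamma)\,,\qquad \sum Q(\Gamma)^4=3\,b(\Gamma)^2
\end{equation}
for all $\Gamma$, where the sums run over charged hypermultiplets. We use \eqref{eq:anomalies} only as a final check.

\section{Elliptic Fibrations with Twenty-One Sections}
\label{sec:construction}

We first collect the properties of a general line on the Segre cubic, and then write down the threefold and its sections. Throughout, $\omega=\exp(2\pi i/3)$, and indices $k$ lie in $\ZZ/3$.

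\subsection{Lines on the Segre Cubic}
\label{sec:lines}

Let $\Sigma\subset\CC^6$ be the four-dimensional cone \eqref{eq:segre}. A \emph{pairing} is one of the $15$ partitions of $\{1,\dots,6\}$ into three pairs. Setting the three pair sums of the $\mu_j$ to zero defines a plane in the Segre cubic $\PP(\Sigma)$. It is classical that the cubic contains exactly these $15$ planes \cite{Dolgachev}. A \emph{labeling} is one of the $90$ two-to-one maps $\varphi:\{1,\dots,6\}\to\ZZ/3$. Each pairing underlies six labelings. We put
\begin{equation}
 Z_\varphi=\sum_j\omega^{-\varphi(j)}\mu_j\,.
\end{equation}

Let $\cL$ be the space of six-tuples of binary linear forms that satisfy \eqref{eq:segre} and the open condition
\begin{equation}\label{eq:span}
 \text{the differences }\mu_j^2-\mu_{j'}^2\text{ span all binary quadratic forms.}
\end{equation}
An explicit two-parameter family of lines, indexed by $[\alpha_0:\alpha_1:\alpha_2]$, is given by the six forms
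\begin{equation}\label{eq:param}
 A_ks_1\pm(\alpha_ks_0+\alpha_{k+1}\alpha_{k+2}s_1)\,,\qquad A_k=\alpha_{k+1}^2-\alpha_{k+2}^2\,.
\end{equation}
They satisfy \eqref{eq:segre} because $\sum A_k=\sum A_k\alpha_k^2=0$ and $\sum A_k^3=3A_0A_1A_2=-3\sum A_k\alpha_{k+1}^2\alpha_{k+2}^2$. For $\alpha=(1,2,3)$, the differences in \eqref{eq:span} include multiples of $s_1(s_0+6s_1)$ and $s_1(2s_0+3s_1)$, as well as a form containing $s_0^2$. So $\cL$ is not empty.

By \eqref{eq:span}, the map $c\mapsto(\sum c_j,\sum c_j\mu_j^2)$ from $\CC^6$ to $\CC\oplus\CC^3$ is onto. Its kernel $N$ has dimension two. It follows that $\cL$ is smooth of dimension six, with tangent space
\begin{equation}\label{eq:tangent}
 T_\mu\cL=\Big\{\text{binary linear forms }\nu_j\ :\ \sum\nu_j=0\,,\ \sum\mu_j^2\nu_j=0\Big\}\,.
\end{equation}
Condition \eqref{eq:span} also shows that $\mu(s)$ is a smooth point of $\Sigma$ for all $s\ne0$. The tangent vectors vanishing at $s$ form a copy of $N$, so evaluation at $s$ has rank four. Hence
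\begin{equation}\label{eq:ev}
 \cL\times(\CC^2\setminus0)\to\Sigma\,,\qquad(\mu,s)\mapsto\mu(s)\,,
\end{equation}
is a submersion. A general line therefore misses any given subcone of codimension two, and meets any given reduced hypersurface section transversally.

We claim that a general $\mu\in\cL$ has the following properties.
\begin{itemize}
\item[(G1)] $q_4$ has four simple zeros, and $q_5$ vanishes at none of them.
\item[(G2)] $\mu_j^2\ne e$ at the zero of $\mu_j-\mu_{j'}$.
\item[(G3)] The forms $\mu_j-\mu_{j'}$ $(j<j')$ and $Z_\varphi$ are non-zero. Two of them share a zero only if they are $Z_\varphi$ and $Z_{\varphi'}$ with the same pairing. In that case either $\varphi'-\varphi$ is constant, or the zero lies on the plane of the pairing.
\item[(G4)] The line meets five of the planes. The set $\cT$ of their pairings contains every pair $\{j,j'\}$ exactly once.
\end{itemize}

The map $(e,q_4,q_5,q_6):\Sigma\to\CC^4$ is the quotient by $S_6$. It is finite, and is unramified where the $\mu_j$ are distinct. The hyperplane $q_4=0$ is not contained in the branch locus, as the sextic $v^6-1$ shows. Thus $q_4=0$ is reduced on $\Sigma$, while $q_4=q_5=0$ has codimension two. This gives (G1). If $\mu_j=\mu_{j'}$ and $\mu_j^2=e$, then the quadratic in \eqref{eq:sextic} equals $q_4(v-\mu_j)^2$. This locus has two parameters, which gives (G2).

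Two distinct hyperplanes of $\{\sum\mu_j=0\}$ cut out either a subset of codimension two in $\Sigma$ or one of the $15$ planes. The only forms in (G3) that vanish on the plane of a pairing are the $Z_\varphi$ with that pairing. This proves (G3).

Finally, if $\mu_1+\mu_2=0$ at a point of $\Sigma$, then \eqref{eq:segre} gives $(\mu_3+\mu_4)(\mu_3+\mu_5)(\mu_3+\mu_6)=0$. The point thus lies on a plane whose pairing contains $\{1,2\}$. A general line has exactly one such point, and it avoids the intersections of two planes. This proves (G4).

\subsection{The Threefold and its Sections}

The ambient space is the toric $\PP^2$-bundle $M$ over $\PP^2$ with divisor classes
\begin{equation}
\begin{array}{|c|c|c|c|}\hline
 s_0,s_1,w & u & v & z\\ \hline
 h&\xi&\xi-h&\xi-2h\\ \hline
\end{array}
\end{equation}
The hypersurface $X$ has class $3\xi=-K_M$, so its canonical bundle is trivial. Since $F$ is monic in $u$, all fibers are plane cubics and $X$ avoids $v=z=0$. We have $\pi_*\cO_X=\cO$ and $R^1\pi_*\cO_X=\cO(-3)$, which gives $H^1(\cO_X)=H^2(\cO_X)=0$.

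In the patch $z=1$ define
\begin{equation}
 \eta=v^2-e\,,\qquad \ell_k=\eta+\omega^kt+\omega^{-k}u\,,\qquad L_j=v-\mu_j\,.
\end{equation}
Then $\ell_0\ell_1\ell_2=\eta^3+t^3+u^3-3\eta tu$. Comparing with \eqref{eq:sextic} and \eqref{eq:F}, we find
\begin{equation}\label{eq:factor}
 F|_{z=1}=\ell_0\ell_1\ell_2-L_1L_2\cdots L_6\,,\qquad F|_{z=0}=u\,(u-3wv)(u+3wv)\,.
\end{equation}
This gives $18+3$ sections, with coordinates $[u:v:z]$ equal to
\begin{equation}\label{eq:sections}
\begin{gathered}
 D_{kj}=\{\ell_k=L_j=0\}=[-\omega^k(\mu_j^2-e)-\omega^{2k}t:\mu_j:1]\,,\\
 P_0=[0:1:0]\,,\qquad P_\pm=[\pm3w:1:0]\,.
\end{gathered}
\end{equation}
We take $P_0$ as the zero section. The divisors of $L_j$, $\ell_k$ and $z$, after homogenizing, give the linear equivalences
\begin{equation}\label{eq:relations}
 \sum_kD_{kj}\sim\xi-h\,,\qquad\sum_jD_{kj}\sim2\xi-2h\,,\qquad P_0+P_++P_-\sim\xi-2h\,.
\end{equation}

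We record all intersection numbers in terms of the general combination
\begin{equation}\label{eq:Gamma}
 \Gamma=\sum_{k,j}x_{kj}D_{kj}+y_0P_0+y_+P_++y_-P_-\,.
\end{equation}
We call $\Gamma$ \emph{normalized} if all row and column sums of the $3\times6$ matrix $x$ vanish and $\sum y_i=0$. Normalized combinations form a space of dimension $10+2=12$. By \eqref{eq:relations}, every $\Gamma$ of degree zero on the fiber is equivalent, over $\mathbb Q$ and modulo $h$, to a normalized one.

\section{Charged Matter: Singular Points and Reducible Fibers}
\label{sec:codim2}

Three kinds of degenerations occur. The threefold $X$ has $90$ nodes (type A) and four singular points of Milnor number four (type C). In addition, $180$ of its cubics split into a line and a conic (type B). The resulting spectrum is shown in table \ref{tab:matter}, where
\begin{equation}
 x_\varphi=\sum_jx_{\varphi(j)j}\,.
\end{equation}
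The rest of this section derives the table and proves parts i) and ii) of the theorem.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|c|c|}\hline
Type&Charge $Q(\Gamma)$&Indexed by&Number&Multiplicity\\ \hline\hline
A&$x_{kj}-x_{kj'}-x_{k'j}+x_{k'j'}$&$\{k,k'\}$, $\{j,j'\}$&45&2\\ \hline
B$_0$&$x_\varphi+y_0$&$\varphi$ with pairing in $\cT$&30&2\\
B$_+$&$x_\varphi+y_+$&all other $\varphi$&60&1\\
B$_-$&$x_\varphi+y_-$&all other $\varphi$&60&1\\ \hline
C&$y_i-y_{i'}$&$\{i,i'\}\subset\{0,+,-\}$&3&4\\ \hline
\end{tabular}
\caption{The $90+180+12=282$ charged hypermultiplets of the U$(1)^{12}$ model.}
\label{tab:matter}
\end{table}

\subsection{Singular Points: Types A and C}

\subsubsection*{The divisor $z=0$}

Here we may set $v=1$. The equation becomes
\begin{equation}\label{eq:D4}
 u(u-3w)(u+3w)+zY=0\,,\qquad Y=q_4+z(q_5+3etu)+z^2(t^3+q_6)\,.
\end{equation}
A point with $z=0$ is singular exactly when $u=w=q_4=0$. By (G1) there are four such points, and $(u,w,z,Y)$ are local coordinates at each of them. These singularities are isolated, of Milnor number four.

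\subsubsection*{The patch $z=1$}

The fiber over $s=0$ is the smooth cubic $u^3-3tuv^2+t^3z^3=0$, so assume $s\neq0$. We first show that, for general $\mu$, a singular point must have $v$ equal to a double root of the sextic \eqref{eq:sextic}.

Suppose that $v$ is not a double root. By (G3) there is at most one coincidence among the $\mu_j(s)$. After renumbering, we may therefore assume that $\mu_1,\dots,\mu_4$ are distinct at $s$ and that $v\ne\mu_5,\mu_6$. Put
\begin{equation}
 \delta\mu_j=\prod_{i\le4,\ i\ne j}(\mu_j-\mu_i)^{-1}\quad(j\le4)\,,\qquad\delta\mu_5=\delta\mu_6=0\,.
\end{equation}
Then $\sum\mu_j^p\,\delta\mu_j=0$ for $p=0,1,2$. So $\delta\mu$ is tangent to $\Sigma$ and has $\delta e=0$. Since \eqref{eq:ev} is a submersion already for fixed $s$, it comes from a tangent vector to $\cL$. Lagrange interpolation gives
\begin{equation}
 \delta F=\sum_j\delta\mu_j\prod_{i\ne j}L_i=L_5L_6\neq0\,.
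\end{equation}
The total space of the family over $\cL$ is thus smooth at all such points. By generic smoothness, so is its general member.

Now let $v=\mu_j=\mu_{j'}$. The product of the $L$'s vanishes to second order, and each $\ell_k$ has non-zero $u$-derivative. The point is therefore a singular point of $X$ exactly when two factors $\ell_k,\ell_{k'}$ vanish. If $k''$ is the third index, this means
\begin{equation}
 \omega^{k''}t=\omega^{-k''}u=\mu_j^2-e\,.
\end{equation}
By (G2) there are two solutions $\pm w\ne0$, and $\ell_{k''}\neq0$. The Jacobian of $(\ell_k,\ell_{k'})$ with respect to $(u,w)$ is a non-zero multiple of $w$. Hence $\ell_k,\ell_{k'},L_j,L_{j'}$ are local coordinates, and $X$ has a node
\begin{equation}\label{eq:node}
 \ell_k\ell_{k'}=(\text{unit})\cdot L_jL_{j'}\,.
\end{equation}
There are $3\cdot15\cdot2=90$ nodes, and they lie in distinct fibers.

\subsection{The Resolution}
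\label{sec:resolution}

Define $\hat X$ by blowing up, one after another, the strict transforms of all $D_{kj}$, then of $P_-$, then of $P_+$. These blow-ups are projective, and they are isomorphisms wherever the threefold is already smooth.

The sections through the node \eqref{eq:node} are the four planes $D_{kj}$, $D_{kj'}$, $D_{k'j}$, $D_{k'j'}$. The first of them to be blown up gives a small resolution. Its exceptional curve has degrees $\mp(1,-1,-1,1)$ on the four planes, which is the charge of type A. Each strict transform $\hat D_{kj}$ is $\PP^2$ blown up at finitely many points.

At the point \eqref{eq:D4} write $f_0=u$ and $f_\pm=u\mp3w$, so that $P_i=\{z=f_i=0\}$. Blowing up $P_-$ leaves one singular point. It is the node $z_1Y+f_0f_+=0$ in the chart $z=z_1f_-$, and blowing up $P_+$ resolves it. The exceptional set is a chain of two rational curves with
\begin{equation}
 \Gamma\cdot C_1=y_+-y_-\,,\qquad\Gamma\cdot C_2=y_0-y_+\,.
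\end{equation}
The strict transform $\hat P_0$ is isomorphic to $P_0$, and $\hat P_+$ is $\PP^2$ blown up at four points. The same singularity occurs in \cite{GW}, where each of $C_1$, $C_2$ and $C_1+C_2$ is shown to have Gopakumar-Vafa invariant one. Indeed, shifting the $f_i$ by general constants splits the point into three nodes. This gives the charges of type C.

The resolution $\hat X\to X$ is small. Hence $K_{\hat X}$ is trivial, $X$ has rational singularities, and $h^{1,0}=h^{2,0}=0$. All fibers of $\hat X\to\PP^2$ are curves, so the fibration is flat. The zero section $\hat P_0$ is holomorphic.

\subsection{Reducible Cubics: Type B}

A line contained in a fiber avoids $[1:0:0]$, so it has the form $u=\lambda v+u_0z$. By \eqref{eq:factor}, this line lies in the fiber if and only if
\begin{equation}\label{eq:line}
 \prod_k\big(v^2+\omega^{-k}\lambda v-e+\omega^kt+\omega^{-k}u_0\big)=\prod_j(v-\mu_j)\,.
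\end{equation}
Such a factorization distributes the roots according to a labeling $\varphi$. Let $a_k$ and $p_k$ be the sum and the product of the two roots with label $k$.

The equations $a_k=-\omega^{-k}\lambda$ have a solution $\lambda$ exactly when $Z_\varphi=0$. In that case $\sum_{k<k'}a_ka_{k'}=0$, so the coefficient of $v^4$ in \eqref{eq:sextic} gives $\sum p_k=-3e$. The equations for the $p_k$ then determine $u_0$ and $t$. The lines in fibers are therefore in correspondence with the solutions of
\begin{equation}\label{eq:Blocus}
 Z_\varphi(s)=0\,,\qquad 3w^2=t_\varphi:=\tfrac13\sum_k\omega^{-k}p_k\,.
\end{equation}

Over $w=0$ the fiber is $u^3+z(q_4v^2+q_5vz+q_6z^2)=0$. It contains a line only if $q_4=q_5=0$, which (G1) excludes. Hence $t_\varphi\ne0$ at the zero of $Z_\varphi$, and \eqref{eq:Blocus} defines two reduced points for each $\varphi$.

These $180$ points are distinct. By (G3) there are only two cases to check. First, $t_{\varphi\pm1}=\omega^{\mp1}t_\varphi\neq t_\varphi$. Second, let $\varphi'$ differ from $\varphi$ by exchanging two labels $k,k'$, and let all $a_k$ vanish. Then $t_{\varphi'}=t_\varphi$ would force $p_k=p_{k'}$. Two of the $\mu_j$ would coincide, contrary to (G3).

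Each of these fibers thus contains exactly one line. It also meets $z=0$ in three distinct points, so it is a line plus a smooth conic. By (G3) the $\mu_j$ are distinct there, and $X$ is smooth along the fiber. Because the roots are distinct, the passage from \eqref{eq:line} to \eqref{eq:Blocus} is valid to first order as well. The line is therefore infinitesimally rigid and contributes one hypermultiplet.

The line meets $D_{kj}$ exactly when $\varphi(j)=k$. It also meets one $P_i$, since $\lambda\in\{0,\pm3w\}$. We have $\lambda=0$ exactly when all $a_k$ vanish, that is, when the pairing of $\varphi$ belongs to $\cT$. In that case both points \eqref{eq:Blocus} give the charge $x_\varphi+y_0$. Otherwise $\lambda$ is non-zero and depends only on $s$. The two signs of $w$ then give $x_\varphi+y_+$ and $x_\varphi+y_-$.

This completes table \ref{tab:matter} and the proof of i) and ii).

\section{Mordell-Weil Group and Hodge Numbers}
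\label{sec:MW}

We prove the three statements
\begin{equation}\label{eq:three}
 h^{1,1}(\hat X)\ge14\,,\qquad\chi(\hat X)=24\,,\qquad h^{2,1}(\hat X)\le2\,.
\end{equation}
Since $\chi=2(h^{1,1}-h^{2,1})$, they imply $(h^{1,1},h^{2,1})=(14,2)$. The rank is then twelve by \eqref{eq:STW}. In section \ref{sec:generators} we show that our sections generate the whole group.

\subsection{The Height Pairing}

Restrict to the surface over a general line in $\PP^2$. Every section has self-intersection $-3$. For $k\ne k'$, $j\neq j'$ and $i\ne i'$, the coordinates \eqref{eq:sections} give
\begin{equation}
 D_{kj}\cdot D_{k'j}=2\,,\quad D_{kj}\cdot D_{kj'}=1\,,\quad P_i\cdot P_{i'}=1\,,\quad D_{kj}\cdot D_{k'j'}=D_{kj}\cdot P_i=0\,.
\end{equation}
The first pair of sections agrees along a conic in the base. The next two pairs agree along lines. The sections $D_{kj}$ and $D_{k'j'}$ meet only at nodes, and $D_{kj}$ is disjoint from $P_i$. For normalized $\Gamma$ we obtain
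\begin{equation}\label{eq:height}
 b(\Gamma)=6\sum_{k,j}x_{kj}^2+4\sum_iy_i^2\,.
\end{equation}
This form is positive definite of rank twelve. Together with $h$ and $\xi$, we have $14$ independent divisor classes.

\subsection{The Euler Number}

The system $|3\xi|$ has no base points. On a smooth member $X'$ we have $h^3=0$, $\xi h^2=3$ and $(\xi-h)(\xi-2h)=0$. It follows that $\xi^2h=9$ and $\xi^3=21$. Since $c_1(X')=0$, adjunction gives
\begin{equation}
 \chi(X')=\tfrac13\big[\xi^3+(\xi-h)^3+(\xi-2h)^3-(3\xi)^3\big]=\tfrac13(21+3+3-567)=-180\,.
\end{equation}
Degenerating to $X$ adds the Milnor numbers, and resolving adds one for each exceptional curve. Therefore
\begin{equation}
 \chi(\hat X)=-180+90\,(1+1)+4\,(4+2)=24\,.
\end{equation}

\subsection{Counting Deformations}

We have $h^{2,1}=\dim H^1(\hat X,T_{\hat X})$. We show in four steps that every first order deformation comes from moving the line.

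\subsubsection*{Reduction to polynomial deformations}

Let $U$ be the smooth locus of $X$. Its complement in $\hat X$ has codimension two, so $H^1(\hat X,T_{\hat X})$ injects into $H^1(U,T_U)$.

The line bundles $h$, $\xi$, $\xi-h$ and $\xi-2h$ have no $H^1$ on $X$. This follows from the Leray sequence: their direct images are sums of line bundles on $\PP^2$, and $R^1\pi_*$ is $\cO(-2)$ for the first and zero for the others. The Euler sequence of $M$ and $H^2(\cO_X)=0$ then give $H^1(X,T_M|_X)=0$.

As $X$ is Cohen-Macaulay of dimension three, removing finitely many points changes neither $H^0$ nor $H^1$ of a vector bundle. By the normal bundle sequence and $H^1(\cO_M)=0$, every class in $H^1(U,T_U)$ is thus represented by a deformation $F+\epsilon\,\delta F$ with $\delta F\in H^0(M,3\xi)$.

In the patch $z=1$, $\delta F$ is an element of degree six in the ring $R=\CC[s_0,s_1,w,v,u]$, where $u$ has weight two. Its ordinary degree in $(u,v)$ is at most three. We call $\delta F$ \emph{trivial} if it arises from a vector field on $M$ or from rescaling $F$.

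\subsubsection*{Constraints from the sections}

Suppose that $\delta F$ comes from a deformation of $\hat X$. Let $D$ be one of $D_{kj}$, $P_0$, $P_+$. By section \ref{sec:resolution}, $\hat D$ is a smooth rational surface. Its normal bundle is $K_{\hat D}$, which has no $H^1$, so $\hat D$ follows the deformation.

Over $U$, its displacement is a section $n$ of the normal bundle of $D$ in $M$. This section extends over the finitely many missing points of $D\cong\PP^2$, and it satisfies
\begin{equation}
 \delta F|_D=-dF(n)\,.
\end{equation}
For $D=D_{kj}$ this shows that $\delta F$ vanishes at all $90$ nodes. For $D=P_i$ the normal bundle is $\cO(1)\oplus\cO(-1)$, corresponding to the directions $u$ and $z$. Hence $\delta F|_{P_i}$ is a multiple of $\partial_uF|_{P_i}$, and we conclude that
\begin{equation}\label{eq:w2}
 w^2\text{ divides }\delta F|_{P_0}\text{ and }\delta F|_{P_+}\,.
\end{equation}

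\subsubsection*{The ideal of the nodes}

Let $R_0=\CC[s_0,s_1,v]$, and let $I\subset R_0$ be generated by the six products $\prod_{i\ne j}L_i$. No three of the lines $L_j=0$ are concurrent, so $I$ is the radical ideal of their $15$ intersection points. Let $J=(\ell_0\ell_1,\ell_0\ell_2,\ell_1\ell_2)\subset R$. This ideal has codimension two and is generated by the minors of a $2\times3$ matrix. Hence $R/J$ is Cohen-Macaulay of dimension three.

At $s=v=0$, two of the $\ell_k$ vanish only if $u=w=0$. So $R/J$ is finite over $R_0$, and therefore free. It follows that $R/(IR+J)$ is free over $R_0/I$ and has no embedded components. Its support is the cone over the $90$ nodes, and it is reduced there by the local coordinates in \eqref{eq:node}. Thus $IR+J$ is the full ideal of the nodes, and
\begin{equation}\label{eq:dF}
 \delta F=\sum_k\gamma_k\prod_{k'\ne k}\ell_{k'}+\sum_j\beta_j\prod_{i\ne j}L_i\,,\qquad\deg\gamma_k=2\,,\quad\deg\beta_j=1\,.
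\end{equation}

\subsubsection*{Normal form}

Subtract a multiple of $\ell_k$ from $\gamma_k$ to remove $u$, and a multiple of $L_j$ from $\beta_j$ to remove $v$. This leaves extra multiples of $F$ and of $\prod L_j$. The latter is eliminated by the trivial deformation
\begin{equation}
 v\,\partial_vF=2v^2\sum_k\prod_{k'\ne k}\ell_{k'}-\sum_j\mu_j\prod_{i\ne j}L_i-6\prod_jL_j\,.
\end{equation}
A shift of $v$ by a linear form then arranges $\sum\beta_j=0$.

Write $\beta_j=\delta\mu_j$ and $\gamma_k=\delta\eta+\omega^k\delta t+\omega^{-k}\delta u$. Here the $\delta\mu_j$ are linear in $(s,w)$, and $\delta\eta,\delta t,\delta u$ are quadratic in $(s,w,v)$. Equation \eqref{eq:dF} becomes
\begin{equation}
 \delta F=3(\eta^2-tu)\,\delta\eta+3(t^2-\eta u)\,\delta t+3(u^2-\eta t)\,\delta u-\delta\prod_j(v-\mu_j)\,.
\end{equation}
We now use that $\delta F$ has degree at most three in $(u,v)$.
\begin{itemize}
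\item The coefficient of $u^2$ shows that $\delta u$ is at most linear in $v$. Its contribution is then trivial, and we set $\delta u=0$.
\item The coefficient of $u$ shows that $\delta t$ does not involve $v$.
\item The remaining terms show that $\delta\eta$ does not involve $v$. The coefficient of $v^4$ then determines $\delta\eta$ in terms of the $\delta\mu_j$.
\end{itemize}
What is left at $z=0$ is
\begin{equation}
 \delta F|_{z=0}=-3\,\delta t\,uv^2+\Big(\sum_j\mu_j^2\,\delta\mu_j\Big)v^3\,.
\end{equation}
The coefficient of $v^3$ is at most linear in $w$, so \eqref{eq:w2} for $P_0$ forces it to vanish. Then \eqref{eq:w2} for $P_+$ shows that $w$ divides $\delta t$. Such a $\delta t$ comes from a linear change of $w$ and is trivial.

We are left with $\delta\mu=\nu+wc$, where $\nu\in T_\mu\cL$ and $c\in N$. This space has dimension $6+2$. The linear changes of $s_0,s_1$ span a six-dimensional trivial subspace of it. Hence $h^{2,1}\le2$, which completes the proof of \eqref{eq:three} and of part iv).

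\subsection{Generators}
\label{sec:generators}

Let $S$ be any rational section. Since $h^{1,1}=14$, it is numerically equivalent, modulo $h$, to some $\Gamma$ of the form \eqref{eq:Gamma} with rational coefficients. Its intersection numbers with all curves are integers.

The curves of type A imply that $x_{kj}\equiv r_k+c_j$ modulo $\ZZ$ for some rational numbers $r_k,c_j$. The curves of type C imply that the $y_i$ agree modulo $\ZZ$. By \eqref{eq:relations}, $\Gamma$ is thus an integral combination of the $21$ sections plus $\kappa\xi$, modulo $h$. Intersecting with a line of type B gives $\kappa\in\ZZ$, and $\xi\equiv P_0+P_++P_-$ modulo $h$.

Therefore $S$ differs from an element of the group generated by \eqref{eq:sections} by a section of height zero. By \eqref{eq:positive}, that section is $P_0$. This proves iii) and completes the proof of the theorem.

\section{Anomaly Cancellation: an Independent Check}
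\label{sec:anomalies}

The gravitational anomaly cancels, since $H-V=(282+3)-12=273$. We verify the other two equations in \eqref{eq:anomalies} for all twelve U(1)-factors at once.

A normalized matrix $x$ can be written as $x_{kj}=\re(\omega^k\zeta_j)$, with $\zeta\in\CC^6$ and $\sum\zeta_j=0$. Put
\begin{equation}
 n=\sum|\zeta_j|^2\,,\qquad m=\sum|\zeta_j|^4\,,\qquad p=\Big|\sum\zeta_j^2\Big|^2,\qquad\rho=\sum y_i^2\,.
\end{equation}
The height is then $b=9n+4\rho$. The three types of matter contribute as follows:
\begin{equation}\label{eq:moments}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}\hline
 \text{Type}&\sum Q^2&\sum Q^4\\ \hline\hline
 \text{A}&54n&\tfrac{81}{4}(2n^2+6m+p)\\
 \text{B}&108n+60\rho&\tfrac{81}{4}(10n^2-6m-p)+216n\rho+30\rho^2\\
 \text{C}&12\rho&18\rho^2\\ \hline
 \text{total}&162n+72\rho&243n^2+216n\rho+48\rho^2\\ \hline
\end{array}
\end{equation}
The totals are $18b$ and $3b^2$, as required.

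To derive the entries, note that for $c\in\CC$ the first four power sums of the three numbers $\re(\omega^kc)$ are
\begin{equation}\label{eq:powers}
 0\,,\qquad\tfrac32|c|^2\,,\qquad\tfrac34\re (c^3)\,,\qquad\tfrac98|c|^4\,.
\end{equation}
The charges of type A are $\pm\re(\omega^kc)$ with $c=i\sqrt3\,(\zeta_j-\zeta_{j'})$. The first row follows from $\sum_{j<j'}|\zeta_j-\zeta_{j'}|^2=6n$ and $\sum_{j<j'}|\zeta_j-\zeta_{j'}|^4=2n^2+6m+p$. The third row is immediate.

For type B we have $x_\varphi=\re W_\varphi$ with $W_\varphi=\sum\omega^{\varphi(j)}\zeta_j$. Sum over the six labelings of one pairing. By \eqref{eq:powers}, the first three power sums of $x_\varphi$ are
\begin{equation}
 0\,,\qquad\tfrac92\sum_{\rm pairs}|\zeta_j+\zeta_{j'}|^2\,,\qquad\tfrac{27}{4}\re\sum_{\rm pairs}(\zeta_j+\zeta_{j'})^3\,.
\end{equation}
By (G4), each pair occurs once in $\cT$ and twice in the other ten pairings. Counted with multiplicity, the three rows B$_0$, B$_+$, B$_-$ of table \ref{tab:matter} therefore have equal power sums of $x_\varphi$ up to degree three. The quadratic one is $36n$. The cubic terms drop out of $\sum Q^4$ because $\sum y_i=0$.

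It remains to find $\sum_\varphi x_\varphi^4=\frac38\sum_\varphi|W_\varphi|^4$. This is a symmetric function of bidegree $(2,2)$ in $(\zeta,\bar\zeta)$, so it is a combination of $n^2$, $m$ and $p$. At the three vectors
\[
 \zeta=(1,-1,0,0,0,0)\,,\qquad(5,-1,-1,-1,-1,-1)\,,\qquad(1,\omega,\omega^2,0,0,0)\,,
\]
the sum $\sum|W_\varphi|^4$ equals $72\cdot9$, $90\cdot6^4$ and $18\cdot81+54\cdot9$, respectively. These values give $\sum|W_\varphi|^4=27(10n^2-6m-p)$, which yields the second row of \eqref{eq:moments}.

As a simple example, take the section $D_{01}$, which is disjoint from $P_0$. For $\Gamma=D_{01}-P_0$, table \ref{tab:matter} gives $20$, $80$ and $8$ hypermultiplets of charge $\pm1$ from types A, B and C, and no higher charges. These are the $108$ charged states of the rank one model of height six \cite{MP}.

\section{Outlook}
\label{sec:outlook}

We have shown that U$(1)^{12}$ is the full gauge group of a two-parameter family of F-theory vacua with $T=0$. The largest rank of a purely Abelian model over $\PP^2$ thus lies between twelve and the bound of \cite{PT}. We do not know whether thirteen occurs.

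All complex structure moduli of $\hat X$ come from the choice of a line on the Segre cubic. The Higgs transitions that start from this model, and the limits in which non-Abelian factors or tensor multiplets appear, can therefore be studied explicitly from table \ref{tab:matter} and the geometry of special lines. The factorization \eqref{eq:factor} also makes sense over bases of higher dimension, and it would be interesting to find its analogue for Calabi-Yau fourfolds.

\appendix
\section{The Weierstrass Form}
\label{app:W}

In the patch $z=1$, equation \eqref{eq:F} is quadratic in $v$. Its discriminant is
\begin{equation}
 q_5^2+4(3tu-q_4)(u^3+3etu+t^3+q_6)=a_0u^4+4a_1u^3+6a_2u^2+4a_3u+a_4\,.
\end{equation}
With $d=q_5^2-4q_4q_6$ and $c=q_6-eq_4$, the coefficients are
\begin{equation}
 (a_0,\dots,a_4)=\big(12t,\ -q_4,\ 6et^2,\ 3t(t^3+c),\ d-4q_4t^3\big)\,.
\end{equation}
The invariants of this quartic are $g_2=a_0a_4-4a_1a_3+3a_2^2$ and $g_3=a_0a_2a_4+2a_1a_2a_3-a_2^3-a_0a_3^2-a_1^2a_4$. Rescaling $y^2=4x^3-g_2x-g_3$ gives
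\begin{equation}
 y^2=x^3+(p_4t^4+p_{10}t)\,x+t^9+p_6t^6+p_{12}t^3+p_{18}\,,
\end{equation}
where
\begin{equation}
\begin{gathered}
 p_4=q_4-3e^2\,,\qquad p_6=2e^3+3eq_4+2c\,,\qquad p_{10}=-\tfrac13(d+q_4c)\,,\\
 p_{12}=c^2+\tfrac13eq_4c-\tfrac23ed-\tfrac1{27}q_4^3\,,\qquad p_{18}=\tfrac1{108}q_4^2d\,.
\end{gathered}
\end{equation}
The subscripts $4,6,10,12,18$ are the degrees of the invariants of $G_{33}$, and this is the shape of the rank ten models of \cite{Elkies}. In our case the coefficients are restricted to a line on the Segre cubic, and the conic $t=0$ is a double line.

\end{document}
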